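\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{corB}{COROLLARY B}
\newtheorem*{thmC}{THEOREM C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NB}{\mathbf N}
\newcommand{\CB}{\mathbf C}
\newcommand{\ZB}{\mathbf Z}
\newcommand{\OB}{\mathbf O}
\newcommand{\FF}{\mathbb F}
\newcommand{\OC}{\mathcal O}
\newcommand{\tG}{\tilde G}
\newcommand{\tP}{\tilde P}
\newcommand{\tN}{\tilde N}
\newcommand{\tC}{\tilde C}
\newcommand{\tV}{\tilde V}

\begin{document}

\title{Sylow Centers and Abelianizations from the Character Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
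Let $P$ be a Sylow $p$-subgroup of a finite solvable group $G$. We prove that the character table of $G$ determines the isomorphism types of $P/P'$ and $\ZB(P)$ whenever $\NB_G(P)/P\CB_G(P)$ is supersolvable. In particular, this answers a question of Navarro and Sambale for all groups of order $p^aq^b$.
\end{abstract}

\maketitle

\section{Introduction}

Problem 12 on Brauer's list \cite{B} asks how much of a Sylow $p$-subgroup $P$ of a finite group $G$ is visible in the character table of $G$. The table decides whether $P$ is abelian, and in that case it gives the isomorphism type of $P$ \cite{KS}. When $P$ is not abelian, the first two groups to ask for are $P/P'$ and $\ZB(P)$. The exponent of $\ZB(P)$ can be read off from the table \cite[Corollary 3.12]{N}, and the exponent of $P/P'$ is governed by a Galois action on the characters of $p'$-degree (see \cite{NT,M}). Much less is known about their orders.

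Navarro and Sambale \cite{NS} proved that the table decides whether $|P:P'|=p^2$ and whether $|P:\ZB(P)|=p^2$. They raised the question whether it determines $|P'|$ and $|\ZB(P)|$ in general, and they regarded this as very difficult. Related work recognizes other situations in which these quotients are small: Sylow subgroups of maximal class and minimal non-abelian ones \cite{MS}, and in several cases those with two generators \cite{NRSV,MS,KMRS}.

\medskip

Our main result answers both parts of the question for a class of groups in which the structure of $P$ and the $p$-length of $G$ are unrestricted. It gives the isomorphism types as well as the orders.

\begin{thmA}
Let $G$ be a finite solvable group, let $p$ be a prime, and let $P\in\Syl_p(G)$. Suppose that $\NB_G(P)/P\CB_G(P)$ is supersolvable. Then the character table of $G$ determines the isomorphism types of $P/P'$ and of $\ZB(P)$.
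\end{thmA}

In other words, if $\tG$ is any finite group with the same character table as $G$, and $\tP\in\Syl_p(\tG)$, then $P/P'\cong\tP/\tP'$ and $\ZB(P)\cong\ZB(\tP)$. Nothing is assumed about $\tG$. It is part of the proof that the hypothesis of Theorem A is itself a property of the table.

The hypothesis is automatic when only two primes are involved.

\begin{corB}
Let $G$ be a group of order $p^aq^b$, where $p$ and $q$ are primes, or more generally a finite solvable group with a supersolvable Hall $p'$-subgroup. Let $P\in\Syl_p(G)$. Then the character table of $G$ determines the isomorphism types of $P/P'$ and $\ZB(P)$, the minimal number of generators of $P$, and $|\NB_G(P)|$.
\end{corB}

One cannot prove this by recovering the character table of $P$. Moret\'o and Sambale \cite{MS} found two groups of order $2^33^5$ with the same table whose Sylow $3$-subgroups have different tables. Concerning the last assertion, Isaacs and Navarro \cite{IN} showed that the table of a solvable group determines the primes dividing $|\NB_G(P)|$. Navarro and Rizo \cite{NR} obtained $|\NB_G(P)|$ for $p$-solvable groups from the table together with the $p$-power map. We use no information beyond the table, and we do not use the classification of finite simple groups.

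\medskip

For $P/P'$ there is a second sufficient condition, which puts no restriction on $\NB_G(P)$. An element of $P$ is called \emph{picky} if it lies in no other Sylow $p$-subgroup. Such elements exist in many families of groups (see \cite{MMM,Mo}).

\begin{thmC}
Let $G$ be a finite solvable group, and let $P\in\Syl_p(G)$. If $P$ contains a picky element, then the character table of $G$ determines the isomorphism type of $P/P'$.
\end{thmC}

\medskip

Let us describe the method. The table shows which classes meet $\ZB(P)$, but not obviously how many elements of $\ZB(P)$ each of them contains. These numbers, and their analogues for $\Irr(P/P')$, are indices $|\NB_G(P):\NB_T(P)|$, where $T$ is a centralizer or an inertia group. We compute such an index by deciding which chief factors of $\NB_G(P)/P$ are covered by $\NB_T(P)$. This takes two steps. First, the $p$-parts of certain centralizer orders tell us which elements of a chief factor of $G$ come from $\NB_T(P)$ (Lemma \ref{support}). Second, the cyclic chief factors of $\NB_G(P)/P$ can be located in the table (Theorem \ref{flags}), although $\NB_G(P)$ is in general far from normal.

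We do not settle the question of \cite{NS} for all finite groups, nor even for all solvable groups. A subgroup can meet a non-cyclic chief factor without covering it, and our method does not measure the intersection.

\section{Preliminaries on Sylow Normalizers}

Throughout the paper, $G$ is a finite solvable group, $P\in\Syl_p(G)$ and $N=\NB_G(P)$. We fix a chief series
\[1=G_0<G_1<\dots<G_n=G\]
and write $V_i=G_i/G_{i-1}$. Let $I$ be the set of those $i$ for which $p$ does not divide $|V_i|$. For $T\le G$ we put
\[T_{[i]}=(T\cap G_i)G_{i-1}/G_{i-1}\le V_i,\]
so that $|T|=\prod_i|T_{[i]}|$.

For $i\in I$ let $C_i=\CB_{V_i}(P)$. The group $N$ acts on $C_i$ with $P$ in the kernel. Hence the $N$-orbits on $C_i$, and on its $N$-invariant sections, have length prime to $p$. A \emph{flag} of $C_i$ is a chain $1=X_0<\dots<X_d=C_i$ of $N$-invariant subgroups in which every index $|X_k:X_{k-1}|$ is prime.

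The first lemma is well known.

\begin{lem}\label{index}
Let $P\le T\le G$.
\begin{enumerate}[(i)]
\item For $i\in I$ we have $\NB_T(P)_{[i]}=T_{[i]}\cap C_i$. Consequently,
\[|N:\NB_T(P)|=\prod_{i\in I}|C_i:T_{[i]}\cap C_i|.\]
\item We have $|N/P|=\prod_{i\in I}|C_i|$, and $N/P$ is supersolvable if and only if $C_i$ has a flag for every $i\in I$.
\item The fixed points of $P$ on the cosets of $T$ in $G$ form a single $N$-orbit, of length $|N:\NB_T(P)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i\in I$ and use bars for images modulo $G_{i-1}$. By the Frattini argument, $\overline{\NB_T(P)}=\NB_{\bar T}(\bar P)$. An element of $V_i$ normalizes $\bar P$ if and only if it centralizes $\bar P$, because $V_i\cap\bar P=1$. Intersecting with $V_i$ gives the first claim of (i). The second follows, since $P_{[i]}=V_i$ for $i\notin I$.

The subgroups $(N\cap G_i)P/P$ form a normal series of $N/P$. Its $i$-th factor is trivial if $i\notin I$, and by (i) it is $N$-isomorphic to $C_i$ if $i\in I$. This gives (ii).

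If $P$ fixes $Tg$, then $P^{g^{-1}}\le T$, so $P^{g^{-1}}=P^t$ for some $t\in T$. Then $tg\in N$, and (iii) follows.
\end{proof}

For a $p'$-element $y\in G$ we define
\[\Phi(y)=\prod_{i\notin I}|\CB_{V_i}(y)|.\]
The next result recognizes the elements of $\NB_T(P)_{[j]}$ without mentioning $P$.

\begin{lem}\label{support}
Let $P\le T\le G$ and $j\in I$, and suppose that $V_j$ is an $r$-group. For a conjugacy class $K$ of $G/G_{j-1}$ contained in $V_j$, the following are equivalent:
\begin{enumerate}[(a)]
\item $K$ meets $T_{[j]}\cap C_j$.
\item There is an $r$-element $y\in T$ with $yG_{j-1}\in K$ and $|\CB_T(y)|_p\ge\Phi(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a). By Lemma \ref{index}(i), there is $y\in\NB_T(P)$ with $yG_{j-1}\in K$. We may replace $y$ by its $r$-part. Then $y$ acts coprimely on $P$ and stabilizes the series $P\cap G_i$. The non-trivial factors of this series are $\langle y\rangle$-isomorphic to the $V_i$ with $i\notin I$. By coprime action, $|\CB_P(y)|=\Phi(y)$, and (b) holds.

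Assume (b), and let $S\in\Syl_p(\CB_T(y))$. Then $S_{[i]}\le\CB_{V_i}(y)$ for all $i$, and
\[\prod_{i\notin I}|S_{[i]}|=|S|\ge\Phi(y).\]
Hence $S_{[i]}=\CB_{V_i}(y)$ for every $i\notin I$. Since $y\in G_j$, it acts trivially on $V_i$ for $i>j$. Thus $S$ covers every $p$-chief factor above $G_{j-1}$, so its image in $G/G_{j-1}$ is a Sylow $p$-subgroup. Choose $t\in T$ with $S^t\le P$. Then $S^tG_{j-1}=PG_{j-1}$, and therefore $y^tG_{j-1}\in K\cap T_{[j]}\cap C_j$.
\end{proof}

\section{Character Tables}

From now on, $\tG$ is a group with the same character table as $G$. Thus we are given bijections $\chi\mapsto\chi^*$ between the irreducible characters and $K\mapsto K^*$ between the conjugacy classes, such that $\chi^*$ takes on $K^*$ the value that $\chi$ takes on $K$. We extend $*$ to characters and to unions of classes. For a subset $X$ of a group, $X^+$ is the sum of its elements in the group algebra, and $X^{(m)}=\{x^m:x\in X\}$.

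We need the following standard facts.

\begin{lem}\label{standard}\hfill
\begin{enumerate}[(i)]
\item Corresponding classes have the same size, and corresponding class sums have the same structure constants.
\item The map $M\mapsto M^*$ is a bijection between the normal subgroups of $G$ and of $\tG$. The groups $G/M$ and $\tG/M^*$ have the same character table, in a way that is compatible with the natural maps on classes.
\item If $m$ is coprime to $|G|$, then $(K^{(m)})^*=(K^*)^{(m)}$ for every class $K$.
\item Suppose that $g\in G$ and $\tilde g\in\tG$ lie in corresponding classes. Then their orders have the same prime divisors. For every prime $s$, their $s$-parts lie in corresponding classes, and so do their $s'$-parts.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from the orthogonality relations and from the description of normal subgroups as intersections of kernels. Part (iii) follows by Galois conjugation of the columns. The first assertion of (iv) is a theorem of Higman \cite[Theorem 8.21]{I}. By \cite[Theorem 8.20]{I}, two elements have conjugate $s'$-parts if and only if their columns are congruent modulo a maximal ideal over $s$. This gives the claim for $s'$-parts. The $s$-part is obtained by removing the other primes one at a time.
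\end{proof}

In particular, the subgroups $G_i^*$ form a chief series of $\tG$ with factors $\tV_i$ of order $|V_i|$, and $\tG$ is solvable. We fix $\tP\in\Syl_p(\tG)$, and define $\tN$, $\tC_i$ and $\tilde\Phi$ as before.

If $y$ is a $p'$-element and $i\notin I$, then coprime action gives
\[|\CB_{V_i}(y)|=|\CB_{G/G_{i-1}}(yG_{i-1})|\,/\,|\CB_{G/G_i}(yG_i)|.\]
Hence, by Lemma \ref{standard}(i) and (ii),
\begin{equation}\label{phi}
\tilde\Phi(\tilde y)=\Phi(y)\qquad\text{whenever }\tilde y\in(y^G)^*.
\end{equation}

Let $i\in I$. A class $K$ of $G/G_{i-1}$ inside $V_i$ meets $C_i$ if and only if $p\nmid|K|$. In that case $K\cap C_i$ is a single $N$-orbit, by Lemma \ref{index}(iii). Setting
\[(K\cap C_i)^*=K^*\cap\tC_i,\]
we obtain a bijection from the $N$-orbits on $C_i$ to the $\tN$-orbits on $\tC_i$. We extend it to all $N$-invariant subsets of $C_i$. At this stage we do not know that it preserves sizes, or that it sends subgroups to subgroups.

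\begin{lem}\label{algebra}
Let $i\in I$, and let $\OC$ be an $N$-orbit on $C_i$.
\begin{enumerate}[(i)]
\item If $a$ is coprime to $|V_i|$, then $(\OC^{(a)})^*=(\OC^*)^{(a)}$.
\item The linear map that sends each orbit sum $\OC^+$ to $(\OC^*)^+$ is an isomorphism of $\FF_p$-algebras $(\FF_pC_i)^N\to(\FF_p\tC_i)^{\tN}$.
\item If $Y\le C_i$ is $N$-invariant and $Y^*$ is a subgroup, then $(\OC Y)^*=\OC^*Y^*$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{standard}(iii) to an integer coprime to $|G|$ that is congruent to $a$ modulo $|V_i|$.

Part (ii) is an instance of the Brauer homomorphism. Let $K,L\subseteq V_i$ be classes of $G/G_{i-1}$ and let $c\in C_i$. The group $P$ acts on the pairs $(u,v)\in K\times L$ with $uv=c$, and it fixes exactly those with $u,v\in C_i$. So the structure constants of the orbit sums are those of the class sums, reduced modulo $p$. Now apply Lemma \ref{standard}(i).

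For (iii), note that $\OC$ meets each coset of $Y$ in $\OC Y$ in the same number $b$ of elements. This number divides $|\OC|$, so it is prime to $p$, and $\OC^+Y^+=b(\OC Y)^+$. In the same way, $(\OC^*)^+(Y^*)^+$ is a non-zero multiple of $(\OC^*Y^*)^+$. The claim follows from (ii) by comparing supports.
\end{proof}

We call a flag $(X_k)$ of $C_j$ \emph{matched} if $(X_k^*)$ is a flag of $\tC_j$. In that case $|C_j|=|\tC_j|$.

\begin{pro}\label{compare}
Let $j\in I$, and assume that $C_j$ has a matched flag. Let $P\le T\le G$ and $\tP\le U\le\tG$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $T=\CB_G(x)$ and $U=\CB_{\tG}(\tilde x)$, where $\tilde x\in(x^G)^*$ and $x$ is an $s$-element for a prime $s$ not dividing $|V_j|$ (we allow $s=p$).
\item $\bigl((1_T)^G\bigr)^*=(1_U)^{\tG}$.
\end{enumerate}
Then $|T_{[j]}\cap C_j|=|U_{[j]}\cap\tC_j|$.
\end{pro}

\begin{proof}
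Let $V_j$ be an $r$-group, let $(X_k)$ be the matched flag, and put
\[A=T_{[j]}\cap C_j,\qquad B=U_{[j]}\cap\tC_j.\]
Then $|A|=r^t$, where $t$ is the number of $k$ for which $A$ meets $X_k\setminus X_{k-1}$. The analogous statement holds for $B$. The hypotheses are symmetric in the two groups. So it suffices to show that if $u\in A\cap(X_k\setminus X_{k-1})$, then $B$ meets $X_k^*\setminus X_{k-1}^*$.

Assume (a), and let $K$ be the class of $u$ in $G/G_{j-1}$. Choose $y\in T$ as in Lemma \ref{support}(b). The element $xy$ has $s$-part $x$ and $s'$-part $y$, and its centralizer is $\CB_T(y)$. By Lemma \ref{standard}(iv), the class $((xy)^G)^*$ contains an element $\tilde x\tilde y$, where $\tilde y\in U$ is an $r$-element in $(y^G)^*$. Then $\tilde yG_{j-1}^*\in K^*$, and by \eqref{phi},
\[|\CB_U(\tilde y)|_p=|\CB_T(y)|_p\ge\Phi(y)=\tilde\Phi(\tilde y).\]
By Lemma \ref{support}, $B$ meets $K^*\cap\tC_j$, which is contained in $X_k^*\setminus X_{k-1}^*$.

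Assume (b). We have $|T\cap g^G|=|T|\,(1_T)^G(g)/|\CB_G(g)|$ for $g\in G$. Hence $|T\cap R|=|U\cap R^*|$ for every union of classes $R$ of $G$. Let $K\subseteq V_j$ be a class of $G/G_{j-1}$, and let $R$ be its preimage in $G$. Then
\[|T_{[j]}\cap K|=\frac{|T\cap R|}{|T\cap G_{j-1}|}=\frac{|U\cap R^*|}{|U\cap G_{j-1}^*|}=|U_{[j]}\cap K^*|.\]
Counting fixed points of $P$ and of $\tP$, we obtain $|A\cap K|\equiv|B\cap K^*|\pmod p$. Therefore
\[|A\cap D|\equiv|B\cap D^*|\pmod p\]
for every $N$-invariant subset $D$ of $C_j$.

Take $D=u^NX_{k-1}\subseteq X_k\setminus X_{k-1}$. This is a union of $m$ cosets of $X_{k-1}$, where $m$ is the length of an $N$-orbit on $X_k/X_{k-1}$. In particular, $p\nmid m$. As $X_k=\langle u\rangle X_{k-1}$, each of these cosets meets $A$ in $|A\cap X_{k-1}|$ elements. Thus $|A\cap D|$ is prime to $p$, and so $B\cap D^*\neq\emptyset$.
\end{proof}

\section{Supersolvable Sylow Normalizers}

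In this section we show that every flag is matched when $N/P$ is supersolvable. The algebra in Lemma \ref{algebra} is not enough for this, since modulo $p$ a union of several subgroups can multiply like a single one. We exclude this possibility with Proposition \ref{compare} and the following lemma.

\begin{lem}\label{vanish}
Let $s$ be a prime, and let a finite supersolvable group $E$ act linearly on a finite $\FF_s$-space $W$. Let $\ell\le W$ be a line whose $E$-orbit has length $s^a>1$. Let $F$ be an algebraically closed field of characteristic different from $s$. Then there is a homomorphism $\mu:W\to F^\times$ such that
\[\sum_{w\in v^E}\mu(w)=0\qquad\text{for all }0\ne v\in\ell.\]
\end{lem}

\begin{proof}
We may assume that $W$ is spanned by the conjugates of $\ell$ and that $E$ is faithful. As $E$ is supersolvable, it has a normal Hall subgroup $E_0$ for the set of primes larger than $s$ \cite[Satz VI.9.1]{H}. The group $E_0$ lies in every subgroup of $s$-power index, so it stabilizes every conjugate of $\ell$. Its order is coprime to $s-1$, so it acts trivially on each of these lines. Thus $E_0=1$. By the same theorem, $E$ has a normal Sylow $s$-subgroup $S$, which is then transitive on the conjugates of $\ell$.

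Let $W_1=[W,S]$ and $W_2=[W_1,S]$. Transitivity gives $W=\ell+W_1$, and $W_1\neq0$ since $s^a>1$. As $S$ is an $s$-group, we have $W_2<W_1<W$. So $W_1$ is an $E$-invariant hyperplane that does not contain $\ell$. Choose $\mu$ trivial on $W_2$ and non-trivial on $W_1$.

Let $w\in W\setminus W_1$. The map $g\mapsto\mu(w^g-w)$ is a homomorphism $S\to F^\times$. Since $W=\langle w\rangle+W_1$, the space $W_1$ is spanned by $W_2$ and the vectors $w^g-w$. Hence this homomorphism is non-trivial, and $\sum_{g\in S}\mu(w^g)=0$. As $|S|\ne0$ in $F$, the values of $\mu$ add up to zero on every $S$-orbit in $W\setminus W_1$. Each $v^E$ with $0\neq v\in\ell$ is a union of such orbits.
\end{proof}

\begin{thm}\label{flags}
Suppose that $N/P$ is supersolvable. Let $i\in I$, and let $X$ be an $N$-invariant subgroup of $C_i$. Then $X^*$ is a subgroup of $\tC_i$, and $|X^*|=|X|$.
\end{thm}

\begin{proof}
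We use induction on $|G|$. The hypothesis passes to $G/G_1$, so the theorem holds for all $i\ge2$. By Lemma \ref{index}(ii), every $C_j$ with $2\le j\in I$ has a flag, and this flag is matched.

It remains to treat $i=1\in I$. Let $V_1$ be an $s$-group. Lemma \ref{index}(ii), applied to $\tG/G_1^*$, shows that
\[E=\tN/\tP\tC_1\]
is supersolvable. Note that $E$ acts on $\tC_1$.

We now use induction on $|X|$, and we may assume that $X>1$. Since $C_1$ has a flag, $X$ has an $N$-invariant subgroup $Y$ of index $s$. By induction, $Y^*$ is a subgroup of order $|Y|$. By Maschke's theorem, $X=Y\times\langle x\rangle$, where $\langle x\rangle$ is normalized by a Hall $s'$-subgroup of $N$. Let $\OC=x^N$ and choose $\tilde x\in\OC^*$.

\medskip
\textbf{Step 1:} \emph{The number of $\tN$-conjugates of $\langle\tilde x\rangle$ is a power of $s$.}

Let $T=\CB_G(x)$ and $U=\CB_{\tG}(\tilde x)$. By Lemma \ref{index}(i),
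\[|\OC|=\prod_{j\in I}|C_j:T_{[j]}\cap C_j|,\qquad |\OC^*|=\prod_{j\in I}|\tC_j:U_{[j]}\cap\tC_j|.\]
If $V_j$ is an $s$-group, then the $j$-th factors are powers of $s$. Otherwise $j\ge2$, and the $j$-th factors are equal by Proposition \ref{compare}(a). Hence $|\OC|_{s'}=|\OC^*|_{s'}$.

Let $m$ be the number of $a\in\{1,\dots,s-1\}$ with $\OC^{(a)}=\OC$. By Lemma \ref{algebra}(i), the same number is obtained from $\OC^*$. Thus
\[|\OC|=m\,|N:\NB_N(\langle x\rangle)|,\qquad |\OC^*|=m\,|\tN:\NB_{\tN}(\langle\tilde x\rangle)|.\]
The first index is a power of $s$ by the choice of $x$. Hence so is the second.

\medskip
\textbf{Step 2:} \emph{$X^*$ is a subgroup of order $|X|$.}

We have $X=Y\cup\bigcup_{a=1}^{s-1}\OC^{(a)}Y$. By Lemma \ref{algebra}(i) and (iii),
\[X^*=Y^*\cup\bigcup_{a=1}^{s-1}(\OC^*)^{(a)}Y^*.\]
Let $W=\tC_1/Y^*$. Since $\tilde x\notin Y^*$, its image spans a line $\ell$ of $W$. The set $X^*$ is the preimage of the union of the $E$-conjugates of $\ell$. So it suffices to show that $\ell$ is $E$-invariant.

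Suppose that it is not. By Step 1, Lemma \ref{vanish} applies with $F=\overline{\FF}_p$. We view the resulting $\mu$ as an algebra homomorphism $\FF_p\tC_1\to F$. The orbit $\OC^*$ maps onto the $E$-orbit of a non-zero vector of $\ell$, with fibers of equal size. The image of $X^*\setminus Y^*$ is a union of such orbits. Therefore
\[\mu((\OC^*)^+)=0,\qquad\mu((X^*)^+)=|Y^*|.\]
On the other hand, $\OC^+X^+=|\OC|X^+$, because $\OC$ is contained in the subgroup $X$. By Lemma \ref{algebra}(ii),
\[(\OC^*)^+(X^*)^+=|\OC|\,(X^*)^+.\]
Applying $\mu$ gives $|\OC||Y^*|=0$ in $F$. This is a contradiction, as both numbers are prime to $p$.
\end{proof}

\begin{cor}\label{indices}
Suppose that $N/P$ is supersolvable.
\begin{enumerate}[(i)]
\item The group $\tN/\tP$ is supersolvable, and $|\tN|=|N|$.
\item If $K$ is a class of $p$-elements of $G$, then $|K\cap\ZB(P)|=|K^*\cap\ZB(\tP)|$.
\item If $P\le T\le G$, $\tP\le U\le\tG$ and $\bigl((1_T)^G\bigr)^*=(1_U)^{\tG}$, then
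\[|N:\NB_T(P)|=|\tN:\NB_U(\tP)|.\]
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{flags}, every $C_j$ has a matched flag. Now (i) follows from Lemma \ref{index}(ii), and (iii) follows from Lemma \ref{index}(i) and Proposition \ref{compare}(b).

In (ii), both sides are zero if $p$ divides $|K|$. Otherwise, choose $z\in K\cap\ZB(P)$ and $\tilde z\in K^*\cap\ZB(\tP)$, with centralizers $T$ and $U$. A $p$-element that centralizes $P$ lies in $\ZB(P)$. So Lemma \ref{index}(iii) shows that the two sides of (ii) are $|N:\NB_T(P)|$ and $|\tN:\NB_U(\tP)|$. These are equal by Lemma \ref{index}(i) and Proposition \ref{compare}(a) with $s=p$.
\end{proof}

\section{Detecting the Abelianization}

The next result makes no assumption on $N$. The Galois automorphism $\sigma$ in its proof is the one used in \cite{NT} to study the exponent of $P/P'$.

\begin{pro}\label{abel}
Assume that $|N:\NB_T(P)|=|\tN:\NB_U(\tP)|$ for all subgroups $P\le T\le G$ and $\tP\le U\le\tG$ with $\bigl((1_T)^G\bigr)^*=(1_U)^{\tG}$. Then $P/P'\cong\tP/\tP'$.
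\end{pro}

\begin{proof}
Fix $e\ge1$, and let $Z$ be the group of complex $p^e$-th roots of unity. It suffices to prove that $|\Hom(P,Z)|=|\Hom(\tP,Z)|$, which we do by induction on $|G|$. By Lemma \ref{index}(iii), the hypothesis is inherited by corresponding factor groups. Let $V=G_1$. If $V$ is a $p'$-group, then we are done by induction. So let $V\le P$. Then
\[|\Hom(P,Z)|=|\Hom(P/V,Z)|\,|\Lambda|,\]
where $\Lambda$ is the set of $\lambda\in\Irr(V)$ that extend to a homomorphism $P\to Z$. Define $\tilde\Lambda$ in the same way. By induction, we only need to show that $|\Lambda|=|\tilde\Lambda|$.

For a $G$-orbit $\Delta$ on $\Irr(V)$, let $\Irr(G|\Delta)$ be the set of irreducible characters of $G$ lying over $\Delta$. Two characters $\chi,\psi$ lie over the same orbit if and only if $[\chi_V,\psi_V]\ne0$. Moreover,
\[\sum_{\chi\in\Irr(G|\Delta)}\chi(1)^2=|G:V|\,|\Delta|.\]
Hence there is a bijection $\Delta\mapsto\Delta^*$ onto the $\tG$-orbits on $\Irr(V^*)$ such that $\Irr(G|\Delta)^*=\Irr(\tG|\Delta^*)$ and $|\Delta^*|=|\Delta|$.

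Let $\sigma$ be the automorphism of the $|G|$-th cyclotomic field that fixes the $p'$-roots of unity and raises the $p$-power roots of unity to the power $1+p^e$. We claim that $\Delta$ meets $\Lambda$ if and only if
\begin{equation}\label{cond}
p\nmid|\Delta|,\text{ and some $\sigma$-invariant }\chi\in\Irr(G|\Delta)\text{ has degree }|\Delta|.
\end{equation}

Suppose that $\lambda\in\Delta\cap\Lambda$. Its stabilizer $T$ contains $P$, so $p\nmid|\Delta|$. Compose the transfer $T\to P/P'$ with an extension $P\to Z$ of $\lambda$. Since $V$ is normal and $\lambda$ is $T$-invariant, the resulting homomorphism $T\to Z$ restricts to $\lambda^{|T:P|}$ on $V$. A suitable power of it is an extension $\psi:T\to Z$ of $\lambda$. By the Clifford correspondence, $\chi=\psi^G$ is irreducible, and it satisfies \eqref{cond}.

Conversely, let $\chi$ be as in \eqref{cond}. Then $P$ has fixed points on $\Delta$. Let $\lambda$ be any of them, with stabilizer $T$. The Clifford correspondent $\psi\in\Irr(T)$ of $\chi$ over $\lambda$ is linear. As $\sigma$ fixes $\chi$ and $\lambda$, it fixes $\psi$. Thus $(\psi_P)^{p^e}=1_P$, and $\lambda\in\Lambda$. This proves the claim. It also shows that $\Delta\cap\Lambda$ is the set of all fixed points of $P$ on $\Delta$, whence
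\[|\Delta\cap\Lambda|=|N:\NB_T(P)|.\]

Keep this notation, and write $\chi_T=\psi+\theta$. No irreducible constituent of $\theta$ lies over $\lambda$. We have
\[\chi\bar\chi=(\psi\bar\chi_T)^G=(1_T)^G+(\psi\bar\theta)^G.\]
It follows that $(1_T)^G$ is the sum, with multiplicities, of those irreducible constituents of $\chi\bar\chi$ that have $V$ in their kernel.

Now $\chi$ satisfies \eqref{cond} for $\Delta$ if and only if $\chi^*$ does so for $\Delta^*$. In that case, let $U$ be the stabilizer of a $\tP$-fixed element of $\Delta^*$. The previous paragraph shows that $\bigl((1_T)^G\bigr)^*=(1_U)^{\tG}$. By hypothesis, $|\Delta\cap\Lambda|=|\Delta^*\cap\tilde\Lambda|$. Summing over $\Delta$ completes the proof.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Let $M=\OB_{p'}(G)$, so that $M^*=\OB_{p'}(\tG)$. Factoring out $M$ and $M^*$ changes neither the Sylow $p$-subgroups nor, by coprime action, the group $\NB_G(P)/P\CB_G(P)$. So we may assume that $M=1$. Then
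\[\CB_G(P)\le\CB_G(\OB_p(G))\le\OB_p(G)\le P,\]
since $G$ is solvable. Hence $N/P$ is supersolvable. By Corollary \ref{indices}(iii) and Proposition \ref{abel}, we have $P/P'\cong\tP/\tP'$.

For the center, we find the orders of its elements as in \cite[Corollary 3.12]{N}. Let $z\in\ZB(P)$ and $e\ge1$. Suppose that $z$ is $G$-conjugate to $z^{1+p^e}$. By Lemma \ref{index}(iii), the two elements are conjugate in $N$. But $N$ induces a $p'$-group of automorphisms on $\ZB(P)$, while the automorphism $z\mapsto z^{1+p^e}$ of $\langle z\rangle$ has $p$-power order. Therefore $z^{p^e}=1$. The converse is trivial.

Choose $m$ coprime to $|G|$ with $m\equiv1+p^e\pmod{|P|}$. We have shown that
\[|\{z\in\ZB(P):z^{p^e}=1\}|=\sum_K|K\cap\ZB(P)|,\]
where $K$ runs over the classes of $p$-elements with $K^{(m)}=K$. The same formula holds in $\tG$. By Lemma \ref{standard}(iii) and (iv) and Corollary \ref{indices}(ii), the two sums are equal. As this holds for every $e$, the abelian groups $\ZB(P)$ and $\ZB(\tP)$ are isomorphic.
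\end{proof}

\begin{proof}[Proof of Corollary B]
A group of order $p^aq^b$ is solvable by Burnside's theorem, and its Hall $p'$-subgroups are nilpotent. In general, $N/P$ embeds into a Hall $p'$-subgroup of $G$, so it is supersolvable. Now Theorem A and Corollary \ref{indices}(i) apply. The minimal number of generators of $P$ is that of $P/P'$.
\end{proof}

\section{Picky Elements}

Finally, we prove Theorem C. The connection between picky elements and the order of $\NB_G(P)$ was pointed out in \cite{Mo}.

\begin{lem}\label{picky}
If $x\in P$ is picky, then every $\tilde x\in(x^G)^*\cap\tP$ is picky.
\end{lem}

\begin{proof}
We use induction on $|G|$. Let $V=G_1$. If $x\in P^gV$, then $x\in P^{gv}$ for some $v\in V$, and so $P^gV=PV$. Hence $xV$ is picky in $G/V$. By induction, every Sylow $p$-subgroup of $\tG$ containing $\tilde x$ lies in $\tP V^*$. If $V$ is a $p$-group, we are done.

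Suppose that $V$ is a $p'$-group. Every $v\in\CB_V(x)$ normalizes $P$, because $x\in P^v$. So $v$ centralizes $P$, and its class has size prime to $p$. Now let $w\in\CB_{V^*}(\tilde x)$. Lemma \ref{standard}(iv), applied to $\tilde xw$, shows that the class of $w$ corresponds to that of some $v\in\CB_V(x)$. Hence $\CB_{\tG}(w)$ contains a Sylow $p$-subgroup $S$ of $\tG$ with $\tilde x\in S$. As $SV^*=\tP V^*$ and $V^*$ is abelian, $w$ centralizes $\tP$.

Every Sylow $p$-subgroup containing $\tilde x$ has the form $\tP^w$ with $w\in V^*$. Then $\tilde x$ and $\tilde x^{w^{-1}}$ lie in $\tP$ and agree modulo $V^*$, so they are equal. By the previous paragraph, $\tP^w=\tP$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $x\in P$ be picky and let $P\le T\le G$. If $x\in T^g$, then $x$ lies in a Sylow $p$-subgroup of $T^g$, which must be $P$. So $x$ and $P$ fix the same cosets of $T$. By Lemma \ref{index}(iii),
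\[|N:\NB_T(P)|=(1_T)^G(x).\]
By Lemma \ref{picky}, the same formula holds in $\tG$ with $\tilde x\in(x^G)^*\cap\tP$. Thus the hypothesis of Proposition \ref{abel} is satisfied, and $P/P'\cong\tP/\tP'$.
\end{proof}

\end{document}
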